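\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Re}{\operatorname{Re}}
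\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Galois conjugates of multiple $T$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, multiple $T$-values, alternating MZV's, multiple $L$-values, mixed Tate motives, motivic Galois group, depth filtration}
\subjclass[2020]{Primary 11M32; Secondary 11G55, 14F35}

\begin{abstract}
The multiple $T$-values of Kaneko and Tsumura are the iterated integrals of $\dd t/t$ and $2\,\dd t/(1-t^2)$. We prove that the Galois conjugates of their motivic versions span all motivic alternating multiple zeta values. Hence multiple $T$-values generate the category of mixed Tate motives over $\Z[1/2]$. This gives a weak form, valid in all weights and depths, of the conjecture that every multiple zeta value is a combination of multiple $T$-values; the conjecture itself is not proved. The theorem is a special case of one about a single logarithmic form over any number field, which we also apply to multiple $L$-values and to Chapoton's one-parameter multiple $T$-values.
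\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_d$ with $k_d\ge2$, the multiple zeta value (MZV) and the multiple $T$-value (M$T$V) of Kaneko and Tsumura \cite{KT} are
\[
\zeta(k_1,\dots,k_d)=\sum_{0<m_1<\dots<m_d}\frac1{m_1^{k_1}\cdots m_d^{k_d}}\,,\qquad
T(k_1,\dots,k_d)=2^d\sum_{\substack{0<m_1<\dots<m_d\\ m_i\equiv i\bmod 2}}\frac1{m_1^{k_1}\cdots m_d^{k_d}}\,.
\]
Both are iterated integrals from $0$ to $1$ of two differential forms. One form is $\dd t/t$, and the other is $\dd t/(1-t)$ for MZV's and $2\,\dd t/(1-t^2)$ for M$T$V's. If all three forms $\dd t/t$ and $\dd t/(t\pm1)$ are allowed, one obtains the alternating MZV's. The M$T$V's appear to span only a small part of these: in weight $15$ the expected dimensions are $110$ and $987$, against $28$ for MZV's \cite{KT}.

Let $\cH$ be the algebra of motivic alternating MZV's \cite{glanois}, and write $\zeta^\mot$ and $T^\mot$ for the elements of $\cH$ defined by the integrals above. The motivic Galois group of the category $\MT(\Z[\frac12])$ of mixed Tate motives over $\Z[\frac12]$ acts on $\cH$. A family of motivic periods is said to \emph{generate} such a category if the unipotent radical of the Galois group acts faithfully on the span of their conjugates. Equivalently, the family is not defined over any proper Tannakian subcategory containing the Tate objects.

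Deligne \cite{deligne} proved that the alternating MZV's generate $\MT(\Z[\frac12])$, and Brown \cite{brown} that the MZV's generate $\MT(\Z)$. For Hoffman's multiple $t$-values \cite{hoffman}, in which all the $m_i$ are odd, the corresponding question is answered by spanning theorems. Murakami \cite{murakami} showed that those with entries in $\{2,3\}$ span the MZV's, and Charlton \cite{charlton} that the regularized ones with entries in $\{1,2\}$ span $\cH$.

Less is known for M$T$V's. They do not span $\cH$, and it is an open conjecture of Kaneko and Tsumura \cite[\S5]{KT} that their span contains the MZV's. Work on their Galois theory has concentrated on deciding which individual M$T$V's are MZV's \cite{murakami,XZ}. To our knowledge it was not known whether the category they generate contains even $\MT(\Z)$. We determine this category.

\begin{Thm}[Generation Theorem]\label{thm:main}
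The Galois conjugates of the motivic multiple $T$-values span $\cH$ over $\Q$.
\end{Thm}

Nothing in the argument is special to level two. Theorem \ref{thm:general} below treats $\dd t/t$ together with any one logarithmic form $\omega$ over a number field. It says that Galois conjugation separates $\omega$ into all of its partial fractions, unless $\omega$ is pulled back along a power map. Theorem \ref{thm:main} has two immediate consequences.

\begin{Cor}\label{cor:gen}
The motivic multiple $T$-values generate $\MT(\Z[\frac12])$.
\end{Cor}
\begin{proof}
By \cite{deligne}, the unipotent radical of the Galois group acts faithfully on $\cH$.
\end{proof}

\begin{Cor}\label{cor:weak}
Every motivic MZV is a $\Q$-linear combination of Galois conjugates of motivic multiple $T$-values.
\end{Cor}
\begin{proof}
The motivic MZV's lie in $\cH$.
\end{proof}

The motivic form of the Kaneko--Tsumura conjecture is Corollary \ref{cor:weak} with the words ``Galois conjugates of'' removed. We do not prove that stronger statement. The span of the M$T$V's is not Galois stable (Example \ref{eg:T13}), and our proof reaches a given MZV from M$T$V's of much larger weight.

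\begin{Rem}
The signs of the residues matter. The form $2t\,\dd t/(1-t^2)$ has the same finite poles as $2\,\dd t/(1-t^2)$, but it is pulled back along $t\mapsto t^2$. Its iterated integrals with $\dd t/t$ are the numbers
\[
2^{d-k_1-\dots-k_d}\zeta(k_1,\dots,k_d)\,,
\]
and these generate only $\MT(\Z)$.
\end{Rem}

\medskip
\paragraph{\bf Outline.}
Section \ref{sec:general} states and proves the general result, Theorem \ref{thm:general}. We dualize the Galois action and write its leading term for the depth filtration as an operator on polynomials (Lemma \ref{lem:delta}). When the Galois element has large weight, the terms of this operator cannot cancel one another. This lets us multiply any linear constraint on the poles by certain polylogarithmic functions of a single pole (Proposition \ref{prop:step}). These functions separate the poles, by an independence result proved in Appendix \ref{sec:appendix}.

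Section \ref{sec:applications} contains three applications. We deduce Theorem \ref{thm:main} in \S\ref{sec:T}. In \S\ref{sec:L} we treat the multiple $L$-values attached to a single Dirichlet character, including the level four values of \cite{KT4}. In \S\ref{sec:c} we treat the one-parameter family of \cite{chapoton}.

\section{General version of the Generation Theorem}\label{sec:general}

\subsection{Motivic iterated integrals and the Galois action}\label{sec:setup}

Let $F$ be a number field. Let $\cA=\bigoplus_n\cA_n$ be the fundamental Hopf algebra of mixed Tate motives over $F$ \cite{DG}, and let $\cL=\cA_{>0}/\cA_{>0}^2$ be its Lie coalgebra, so that $\cL_1=F^\times\otimes\Q$. For $a_0,\dots,a_{n+1}\in F$, Goncharov \cite{goncharov} constructs an element
\[
I(a_0;a_1,\dots,a_n;a_{n+1})\in\cA_n\,,
\]
the motivic version of the regularized iterated integral of the forms $\dd t/(t-a_i)$ from $a_0$ to $a_{n+1}$. These elements satisfy the shuffle product and path composition formulas, and $I(a;v;a)=0$ for every non-empty word $v$.

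Write $I^\cL$ for the image of $I$ in $\cL$, write $\{0\}^j$ for a string of $j$ zeros, and put $\Li_n^\cL(y)=-I^\cL(0;1,\{0\}^{n-1};y)$. We use the following standard identities, where $v$ is non-empty, $r,s\in F^\times$, and $n=i+j+1\ge2$:
\begin{align}
I^\cL(a;v;b)&=I^\cL(0;v;b)-I^\cL(0;v;a)\,,\label{eq:path}\\
I^\cL(0;\{0\}^n;s)&=0\,,\label{eq:zeros}\\
I^\cL(0;\{0\}^i,r,\{0\}^j;s)&=-(-1)^i\binom{n-1}{i}\Li_n^\cL(s/r)\,.\label{eq:depthone}
\end{align}
The first is path composition modulo products. The other two follow from the shuffle product and the invariance of convergent integrals under scaling.

Fix a field $E$ of characteristic zero, which will serve as the field of coefficients. A \emph{Galois element of weight $n$} is a $\Q$-linear map $\sigma\colon\cL_n\to E$. It lies in the Lie algebra of the unipotent motivic Galois group, and acts on $\cA\otimes E$ by the derivation $\partial_\sigma=(\mathrm{id}\otimes\sigma)\Delta$. By Goncharov's coproduct formula \cite[Theorem 1.2]{goncharov},
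\begin{multline}\label{eq:coaction}
\partial_\sigma I(a_0;a_1,\dots,a_m;a_{m+1})\\
=\sum_{p=0}^{m-n}\sigma\big(I^\cL(a_p;a_{p+1},\dots,a_{p+n};a_{p+n+1})\big)\,
I(a_0;a_1,\dots,a_p,a_{p+n+1},\dots,a_m;a_{m+1})\,.
\end{multline}
The same formula describes the action on $\cH$; see \cite{brown,glanois}. Since the group is pro-unipotent, a subspace is stable under it if and only if it is stable under all the $\partial_\sigma$.

\subsection{Statement for words}

Fix a non-empty finite set $S\subset F^\times$ and a point $x\in F^\times$, which may or may not lie in $S$. A word in the alphabet $\{0\}\cup S$ is \emph{convergent} if it neither begins with $0$ nor ends with $x$. The empty word is convergent. The \emph{weight} of a word is its length, and its \emph{depth} is the number of its letters that lie in $S$. Let $\cW$ be the $E$-vector space with the convergent words as basis.

Following \eqref{eq:coaction}, we define
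\begin{equation}\label{eq:d}
d_\sigma(a_1\cdots a_m)=\sum_{p=0}^{m-n}\sigma\big(I^\cL(a_p;a_{p+1},\dots,a_{p+n};a_{p+n+1})\big)\,a_1\cdots a_p\,a_{p+n+1}\cdots a_m\,,
\end{equation}
with $a_0=0$ and $a_{m+1}=x$. Thus $\partial_\sigma I(0;w;x)=I(0;d_\sigma w;x)$. The operator $d_\sigma$ preserves $\cW$: a deletion that exposes an initial $0$ or a final $x$ has coefficient $\sigma(I^\cL(0;v;0))$ or $\sigma(I^\cL(x;v;x))$, and both are zero.

Now choose non-zero elements $c_s\in E$ for $s\in S$, and set $c_s=0$ for $s\in F^\times\setminus S$. We identify the form
\[
\omega=\sum_{s\in S}c_s\frac{\dd t}{t-s}
\]
with the formal combination of the letters $s\in S$ with coefficients $c_s$.

\begin{Def}[Primitive forms]
The form $\omega$ is \emph{primitive} if the only $\eta\in F^\times$ with $c_{\eta s}=c_s$ for all $s\in F^\times$ is $\eta=1$.
\end{Def}

Any such $\eta$ is a root of unity. So $\omega$ is primitive exactly when it is not the pullback of a form along $t\mapsto t^e$ with $e>1$.

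\begin{Thm}[Generation Theorem, general form]\label{thm:general}
Suppose that $\omega$ is primitive. Let $\cN$ be the smallest subspace of $\cW$ that contains the empty word and all the elements
\begin{equation}\label{eq:omegawords}
\omega\{0\}^{k_1-1}\cdots\omega\{0\}^{k_d-1}\qquad(d\ge1,\ k_i\ge1,\ k_d\ge2)\,,
\end{equation}
and is stable under $d_\sigma$ for every Galois element $\sigma$ of weight at least $2$. Then $\cN=\cW$.
\end{Thm}

The proof occupies the rest of this section.

\subsection{The dual action in lowest depth}

Give $\cW$ the bilinear form for which the convergent words are orthonormal, and put $K=\cN^\perp$. Both $\cN$ and $K$ are graded by weight, and each graded piece of $\cW$ is finite-dimensional. So we must show that $K=0$. Note that $K$ is stable under the transposes $d_\sigma^*$ for $\sigma$ of weight at least $2$.

As in \cite{deligne,glanois}, we study the action through its leading term for the depth filtration. We use the usual encoding of words by polynomials (compare \cite{brown-depth}). An element of $\cW$ of depth $d\ge1$ is recorded as a function
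\[
f\colon S^d\to E[t_1,\dots,t_d]\,,\qquad\bs\mapsto f(\bs;\bt)\,,
\]
where the coefficient of $t_1^{i_1}\cdots t_d^{i_d}$ in $f(\bs;\bt)$ is the coefficient of the word $s_1\{0\}^{i_1}\cdots s_d\{0\}^{i_d}$. Convergence means that
\begin{equation}\label{eq:conv}
f(\bs;\bt)\text{ is divisible by $t_d$ whenever $s_d=x$.}
\end{equation}

Let $\sigma$ have weight $n\ge2$. For $r,s\in F^\times$ put
\[
\lambda_\sigma(r,s)=-\sigma\big(\Li_n^\cL(s/r)\big)\,,\qquad\lambda_\sigma(r,0)=0\,.
\]
We write $\bs^{(q)}$ and $\bt^{(q)}$ for the tuples $\bs$ and $\bt$ with their $q$-th entries removed.

\begin{Lem}\label{lem:delta}
The operator $d^*_\sigma$ raises depth by at least one. If $f$ has depth $d\ge1$, then the component of $d_\sigma^*f$ of depth $d+1$ is obtained by discarding the non-convergent words from
\begin{equation}\label{eq:delta}
(\delta_\sigma f)(\bs;\bt)=\sum_{q=1}^{d+1}(t_q-t_{q-1})^{n-1}
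\Big[\lambda_\sigma(s_q,s_{q+1})f(\bs^{(q)};\bt^{(q)})-\lambda_\sigma(s_q,s_{q-1})f(\bs^{(q)};\bt^{(q-1)})\Big]\,.
\end{equation}
Here $\bs\in S^{d+1}$ and $\bt=(t_1,\dots,t_{d+1})$. We set $t_0=0$, $s_0=0$ and $s_{d+2}=x$, so the second term in the bracket is absent for $q=1$.
\end{Lem}

\begin{proof}
For $a\in\{0,x\}\cup S$ let $\psi_a=\sum_v\sigma(I^\cL(0;v;a))\,v$, where $v$ runs over all words of length $n$ in $\{0\}\cup S$. In particular $\psi_0=0$. By \eqref{eq:d} and \eqref{eq:path}, the element $d^*_\sigma(u_1\cdots u_m)$ is the convergent part of
\[
\sum_{p=0}^mu_1\cdots u_p\,(\psi_{u_{p+1}}-\psi_{u_p})\,u_{p+1}\cdots u_m\,,\qquad u_0=0\,,\ u_{m+1}=x\,.
\]
In other words, we insert $\psi_s$ immediately before a letter $s\in S$, or $-\psi_s$ immediately after it, or $\psi_x$ at the end of the word.

By \eqref{eq:zeros}, $\psi_s$ has no component of depth zero, which proves the first claim. By \eqref{eq:depthone}, its component of depth one is
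\[
\sum_{r\in S}\lambda_\sigma(r,s)\sum_{i+j=n-1}(-1)^i\binom{n-1}i\{0\}^i\,r\,\{0\}^j\,.
\]
Suppose the inserted letter $r$ becomes the $q$-th non-zero letter $s_q$. The inner sum then contributes the factor $(t_q-t_{q-1})^{n-1}$; setting $t_0=0$ discards the words that begin with $0$.

If the insertion is made before $s_{q+1}$, or at the end, then the zeros already present in that gap lie to the left of $r$. They are counted by $t_{q-1}$, and $t_q$ does not occur in $f$. If the insertion is made after $s_{q-1}$, then these zeros lie to the right of $r$, and $t_{q-1}$ does not occur in $f$. This gives the two terms in the bracket.
\end{proof}

Let $\cK_d$ be the space of depth $d$ components of those elements of $K$ that have no component of smaller depth. It is graded by weight, or equivalently by degree in $\bt$. Since $\cN$ contains the empty word, $\cK_0=0$. It suffices to prove that $\cK_d=0$ for all $d\ge1$.

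\begin{Def}[Null functions]
A function $P\colon S^d\to E$ is \emph{null} if
\[
\frac{\partial}{\partial t_d}\sum_{\bs\in S^d}P(\bs)f(\bs;\bt)=0\qquad\text{for all }f\in\cK_d\,.
\]
\end{Def}

The elements \eqref{eq:omegawords} are homogeneous in depth and orthogonal to $K$. Therefore
\begin{equation}\label{eq:start}
\bs\mapsto c_{s_1}\cdots c_{s_d}\quad\text{is null for every }d\ge1\,.
\end{equation}

\subsection{Galois elements of large weight}

For a Galois element $\sigma$ of weight at least $2$, define a function on $S\cup\{x\}$ by
\[
g_\sigma(s)=\sum_{r\in S}c_r\lambda_\sigma(r,s)\,.
\]
Let $G_m$ be the $E$-span of the $g_\sigma$ with $\sigma$ of weight at least $m$. These spaces are finite-dimensional and decrease as $m$ grows, so they are eventually equal to $G=\bigcap_mG_m$. We extend all these functions by $g(0)=0$.

\begin{Lem}\label{lem:separate}
If $\omega$ is primitive, then $G$ separates the points of $S\cup\{x\}$.
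\end{Lem}

\begin{proof}
Suppose $g(s)=g(s')$ for all $g\in G$. As $G=G_m$ for some $m$, we have
\[
\sum_{r\in S}c_r\big(\Li^\cL_n(s/r)-\Li_n^\cL(s'/r)\big)=0\quad\text{in }\cL_n\otimes E
\]
for all large $n$. By Proposition \ref{prop:indep}, the total coefficient of each argument $y\in F^\times$ vanishes. That is, $c_{s/y}=c_{s'/y}$ for all $y$. Primitivity gives $s'/s=1$.
\end{proof}

For $P\colon S^d\to E$ and $1\le p\le d+1$, define $\iota_pP\colon S^{d+1}\to E$ by $(\iota_pP)(\bs)=c_{s_p}P(\bs^{(p)})$. The next statement is the main step.

\begin{Prop}\label{prop:step}
Let $d\ge1$, let $P\colon S^d\to E$, and let $g\in G$.
\begin{enumerate}
\item If $1\le p\le d$ and $\iota_pP$ is null, then $\bs\mapsto P(\bs)\big(g(s_p)-g(s_{p-1})\big)$ is null. Here $s_0=0$.
\item If $\iota_{d+1}P$ is null, then for every $f\in\cK_d$,
\[
\sum_{\bs\in S^d}P(\bs)\big(g(x)-g(s_d)\big)f(\bs;\bt)=0\,.
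\]
\end{enumerate}
\end{Prop}

\begin{proof}
Let $1\le p\le d+1$ and assume that $\iota_pP$ is null. Fix $f\in\cK_d$, homogeneous of degree $D$ in $\bt$. Both conclusions are linear in $g$, and $G\subseteq G_{D+3}$. So for this $f$ it is enough to treat $g=g_\sigma$, where $\sigma$ has weight $n\ge D+3$.

Put $y_q=t_q-t_{q-1}$. Since $t_0=0$, the forms $y_1,\dots,y_{d+1}$ are coordinates, and in these coordinates $\partial/\partial t_{d+1}=\partial/\partial y_{d+1}$. By \eqref{eq:delta},
\[
\sum_{\bs\in S^{d+1}}(\iota_pP)(\bs)\,(\delta_\sigma f)(\bs;\bt)=\sum_{q=1}^{d+1}y_q^{n-1}R_q\,,
\]
where $R_q$ is the contribution of the $q$-th bracket. Each $R_q$ is homogeneous of degree $D$. For $q=p$ we can sum over the inserted letter, and after renumbering the other letters we find
\begin{equation}\label{eq:Rp}
R_p=\sum_{\bs\in S^d}P(\bs)\Big[g(s_p)f(\bs;\bt^{(p)})-g(s_{p-1})f(\bs;\bt^{(p-1)})\Big]\,,
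\end{equation}
where now $s_0=0$ and $s_{d+1}=x$.

By Lemma \ref{lem:delta} and the stability of $K$, the convergent part of $\delta_\sigma f$ lies in $\cK_{d+1}$. The discarded terms do not involve $t_{d+1}$. As $\iota_pP$ is null, it follows that
\[
\sum_{q=1}^{d+1}\frac{\partial}{\partial y_{d+1}}\big(y_q^{n-1}R_q\big)=0\,.
\]
The $q$-th summand is divisible by $y_q^{n-2}$, and every summand is homogeneous of degree $n-2+D<2(n-2)$. No monomial in the $y$'s can therefore occur in two different summands. Hence each summand vanishes, and in particular the $p$-th one does.

If $p\le d$, this says that $\partial R_p/\partial t_{d+1}=0$. Set $t_p=t_{p-1}$ in \eqref{eq:Rp}. The two occurrences of $f$ then have the same $d$ independent variables as arguments, the last of which is $t_{d+1}$. (For $p=1$ only the first occurrence is present.) This proves (1).

If $p=d+1$, it says that $y_{d+1}^{n-1}R_{d+1}$ is independent of $y_{d+1}$, so $R_{d+1}=0$. Setting $t_{d+1}=t_d$ in \eqref{eq:Rp} proves (2).
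\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $j\ge0$, let $\mathcal P_j$ be the set of all functions
\[
S^d\to E\,,\qquad\bs\mapsto c_{s_1}\cdots c_{s_d}\;g_1(s_{p_1})\cdots g_j(s_{p_j})\,,
\]
where $d\ge1$ is arbitrary, $g_i\in G$, and $1\le p_i\le d$. This set is closed under the operations $\iota_p$.

We show by induction on $j$ that every member of $\mathcal P_j$ is null. The case $j=0$ is \eqref{eq:start}. Assume the claim for $j$, and let $P\in\mathcal P_j$ be a function on $S^d$. Then every $\iota_pP$ is null. By Proposition \ref{prop:step}(1), the function $P(\bs)(g(s_p)-g(s_{p-1}))$ is null for $g\in G$ and $1\le p\le d$. Summing over $1\le p\le q$ and using $g(s_0)=0$, we see that $P(\bs)g(s_q)$ is null for $1\le q\le d$. This is the claim for $j+1$.

By Lemma \ref{lem:separate}, the unital algebra generated by $G$ contains the indicator function of every point of $S$. Since all $c_s$ with $s\in S$ are non-zero, the sets $\mathcal P_j$ together span all functions on each $S^d$. So every function is null.

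Now let $f\in\cK_d$ and $\bs\in S^d$, and let $P$ be the indicator function of $\bs$. There are two cases.

\medskip
\paragraph{\em Case 1, $s_d=x$:} As $P$ is null, $f(\bs;\bt)$ is independent of $t_d$. It is divisible by $t_d$ by \eqref{eq:conv}, and so it vanishes.

\medskip
\paragraph{\em Case 2, $s_d\ne x$:} By Lemma \ref{lem:separate} there is $g\in G$ with $g(x)\ne g(s_d)$. As $\iota_{d+1}P$ is null, Proposition \ref{prop:step}(2) gives $f(\bs;\bt)=0$.

\medskip
Thus $\cK_d=0$ for all $d$. Hence $K=0$ and $\cN=\cW$.
\end{proof}

\section{Applications}\label{sec:applications}

We now specialize Theorem \ref{thm:general} to three families of periods. In each case $x=1$.

\subsection{Multiple $T$-values}\label{sec:T}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F=E=\Q$, $S=\{1,-1\}$ and
\[
\omega=\frac{2\,\dd t}{1-t^2}=\frac{\dd t}{t+1}-\frac{\dd t}{t-1}\,.
\]
This form is primitive, because $c_1\ne c_{-1}$. The map $w\mapsto I^\mot(0;w;1)$ sends $\cW$ onto $\cH$ and intertwines $d_\sigma$ with $\partial_\sigma$. It sends the element \eqref{eq:omegawords} to $T^\mot(k_1,\dots,k_d)$ \cite[\S2]{KT}, and the empty word to $T^\mot(\emptyset)=1$. The preimage in $\cW$ of the span of the conjugates of the M$T$V's therefore contains $\cN$. By Theorem \ref{thm:general} it is all of $\cW$.
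\end{proof}

In this case Lemma \ref{lem:separate} can be checked without Appendix \ref{sec:appendix}. For odd $n\ge3$ we have $\Li_n^\cL(1)\neq0$ and $\Li_n^\cL(-1)=(2^{1-n}-1)\Li_n^\cL(1)$. If $\sigma(\Li^\cL_n(1))=1$, then
\[
g_\sigma(1)=-g_\sigma(-1)=2-2^{1-n}\,.
\]
So $G$ contains the function $s\mapsto s$.

\begin{Eg}\label{eg:T13}
Take $n=3$ and normalize $\sigma$ as above, so that $g_\sigma(\pm1)=\pm\frac74$. The only convergent word of weight one is the letter $-1$, and $I^\mot(0;-1;1)=\log^\mot2$. If $f$ denotes this word, then \eqref{eq:delta} gives
\[
\sum_{s_1,s_2}c_{s_1}c_{s_2}(\delta_\sigma f)(s_1,s_2;t_1,t_2)=-\tfrac74t_1^2+\tfrac72(t_2-t_1)^2\,.
\]
Reading off the coefficients of $t_2^2$ and $t_1t_2$, we get
\[
\partial_\sigma T^\mot(1,3)=\tfrac72\log^\mot2\,,\qquad\partial_\sigma T^\mot(2,2)=-7\log^\mot2\,.
\]
This agrees with the relation $T(2,2)=\frac12T(4)-2T(1,3)$ of \cite{KT}. There is no M$T$V of weight one, so the span of the M$T$V's is not Galois stable.
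\end{Eg}

\subsection{Multiple $L$-values of a single character}\label{sec:L}

Let $\chi$ be a primitive Dirichlet character of conductor $N>1$. Among the multiple $L$-values of Arakawa and Kaneko \cite{AK}, consider those in which every character equals $\chi$:
\[
L_\chi(k_1,\dots,k_d)=\sum_{0=m_0<m_1<\dots<m_d}\ \prod_{i=1}^d\frac{\chi(m_i-m_{i-1})}{m_i^{k_i}}\,,\qquad k_d\ge2\,.
\]
For $N=4$, the numbers $2^dL_\chi(k_1,\dots,k_d)$ are multiple $\widetilde T$-values in the sense of \cite{KT4}.

Put $\xi=e^{2\pi i/N}$, and let $\tau(\bar\chi)=\sum_a\bar\chi(a)\xi^a$ be the Gauss sum. Then $L_\chi(k_1,\dots,k_d)$ is the iterated integral of the element \eqref{eq:omegawords} for
\[
\omega=\sum_{m\ge1}\chi(m)t^{m-1}\dd t=-\frac1{\tau(\bar\chi)}\sum_{a\bmod N}\bar\chi(a)\frac{\dd t}{t-\xi^{-a}}\,.
\]
Take $F=\Q(\xi)$, and let $E$ be generated by $\xi$ and the values of $\chi$. The same integral defines the motivic version of $L_\chi(k_1,\dots,k_d)$ in $\cA\otimes E$.

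\begin{Cor}
The Galois conjugates of the motivic values $L_\chi(k_1,\dots,k_d)$, including the empty value $1$, have the same $E$-span as the convergent integrals $I(0;v;1)$ whose letters are $0$ or primitive $N$-th roots of unity. For $N=3,4,8$ these values generate $\MT(\Z[\xi,\frac1N])$. In particular, the multiple $\widetilde T$-values generate $\MT(\Z[i,\frac12])$.
\end{Cor}

\begin{proof}
The set $S$ of poles of $\omega$ consists of all primitive $N$-th roots of unity. Since $\omega=(1+O(t))\,\dd t$, it is not invariant under $t\mapsto\eta t$ for any $\eta\ne1$. So Theorem \ref{thm:general} gives the first claim.

For $N=3,4,8$, Deligne \cite{deligne} (see also \cite{glanois}) proved that the fundamental Hopf algebra of $\MT(\Z[\xi,\frac1N])$ is spanned by convergent integrals $I(0;v;1)$ of a special shape. The letters lie in $\{0,\xi^{-1}\}$ for $N=3,4$, and in $\{0,\pm\xi^{-1}\}$ for $N=8$. All of these non-zero letters lie in $S$, which proves the remaining claims.
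\end{proof}

\subsection{Multiple $T$-values with a parameter}\label{sec:c}

Chapoton \cite{chapoton} defined $Z_c(k_1,\dots,k_d)$, for $c\neq1$, as the iterated integral of the element \eqref{eq:omegawords} for
\[
\omega=\frac{(1-c)\,\dd t}{(1-t)(1-ct)}\,.
\]
The value $c=0$ gives the MZV's, and $c=-1$ gives the M$T$V's. For algebraic $c$ we take the motivic versions in $\cA$, with $F=\Q(c)$.

\begin{Cor}
Let $c\ne0,1$ be an algebraic number. The Galois conjugates of the motivic values $Z_c(k_1,\dots,k_d)$, including the empty value $1$, have the same $\Q$-span as the convergent integrals $I(0;v;1)$ with letters in $\{0,1,1/c\}$. In particular, the Tannakian category they generate contains $\MT(\Z)$.
\end{Cor}

\begin{proof}
We have $\omega=\dd t/(t-1/c)-\dd t/(t-1)$. Its two residues are different, so it is primitive, and Theorem \ref{thm:general} applies. The words in $\{0,1\}$ give all the MZV's, and these generate $\MT(\Z)$ by \cite{brown}.
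\end{proof}

\appendix
\section{An independence result for classical polylogarithms}\label{sec:appendix}

This appendix proves the statement used in Lemma \ref{lem:separate}: no fixed linear combination of arguments gives a polylogarithm relation in all large weights. Results of this kind are likely familiar to experts.

We need two standard facts. First, for $n\ge3$ the cobracket of $\Li_n^\cL(y)$ is $\Li_{n-1}^\cL(y)\wedge\log y$ \cite{goncharov}. Second, each embedding $F\subset\C$ gives a $\Q$-linear map $\cL_n\to\R$, for $n\ge2$, that sends $\Li_n^\cL(y)$ to the single-valued polylogarithm
\[
P_n(y)=\Re_n\Big(\sum_{j=0}^{n-1}\frac{2^jB_j}{j!}\log^j|y|\,\Li_{n-j}(y)\Big)\,;
\]
see \cite{BD,zagier}. Here $\Re_n$ is the real part for odd $n$ and the imaginary part for even $n$, and $B_1=-\frac12$. One has $P_n(1/y)=(-1)^{n-1}P_n(y)$.

\begin{Prop}\label{prop:indep}
Let $(m_y)_{y\in F^\times}$ be a finitely supported family in $E$. If $\sum_ym_y\Li_n^\cL(y)=0$ in $\cL_n\otimes E$ for all sufficiently large $n$, then $m_y=0$ for all $y$.
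\end{Prop}

\begin{proof}
By choosing a $\Q$-basis of $E$, we may assume that all $m_y$ are rational.

\medskip
\paragraph{\em Reduction to one class modulo roots of unity:} Choose a linear form $v$ on $F^\times\otimes\Q$ that takes distinct values on the distinct classes represented by $1$ and by the support of $m$. Contracting the cobracket with $v$ gives, for $n\ge3$, a linear map $\cL_n\to\cL_{n-1}$ that sends $\Li_n^\cL(y)$ to $v(y)\Li^\cL_{n-1}(y)$. Hence, for each fixed $n\ge2$,
\[
\sum_ym_yv(y)^j\Li_n^\cL(y)=0\qquad\text{for all large }j\,.
\]
By the Vandermonde determinant, the sum of $m_y\Li_n^\cL(y)$ over any one non-zero class vanishes. Subtracting these sums from the given relation, the same holds for the class of roots of unity when $n$ is large.

We may therefore assume that $m$ is supported on a single class. Fix an embedding $F\subset\C$. All $y$ in the support then have the same absolute value $\rho$, and $\sum_ym_yP_n(y)=0$ for large $n$. By the inversion formula we may assume $\rho\le1$. Put $a_k=\sum_ym_yy^k$. By the Vandermonde determinant again, it suffices to prove that $a_k=0$ for all $k\ge1$.

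\medskip
\paragraph{\em Case $\rho=1$:} Here $P_n(y)=\Re_n\Li_n(y)$. So $\sum_k\Re(a_k)k^{-n}=0$ for all large odd $n$, and $\sum_k\Im(a_k)k^{-n}=0$ for all large even $n$. The $a_k$ are bounded, so the first non-zero term of either series would dominate as $n\to\infty$. Hence all $a_k$ vanish.

\medskip
\paragraph{\em Case $\rho<1$:} Put $z=\log\rho$ and
\[
\beta(u)=\frac{2zu}{e^{2zu}-1}\,,\qquad A_1(u)=\sum_{k\ge1}\Re(a_k)\frac u{k-u}\,,\qquad A_2(u)=\sum_{k\ge1}\Im(a_k)\frac u{k-u}\,.
\]
The $a_k$ decay exponentially, so $A_1$ and $A_2$ are meromorphic on $\C$, with poles at most at the positive integers. The number $\sum_ym_yP_n(y)$ is the coefficient of $u^n$ in $\beta A_1$ for odd $n$, and in $\beta A_2$ for even $n$. Therefore
\[
\beta(u)A_1(u)-\beta(-u)A_1(-u)\qquad\text{and}\qquad\beta(u)A_2(u)+\beta(-u)A_2(-u)
\]
are polynomials. The function $\beta$ is holomorphic and non-zero at every real point, and $A_i(-u)$ is holomorphic at every positive integer. Taking residues at $u=k$ gives $\Re(a_k)=\Im(a_k)=0$.
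\end{proof}

\end{document}
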